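# A short proof of the localisation and obstruction theorems for the Kane–Mele invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunk and Szabo showed that the three-dimensional Kane–Mele invariant, the parity of the winding number of the sewing matrix, localises at the fixed points of time reversal. They also showed that it obstructs a block decomposition of that matrix. We give short elementary proofs of both results. Localisation is proved in its explicit form, the Pfaffian formula, directly in every rank. We compare the sewing matrix with a model: the two winding numbers differ by a sum over tetrahedra, and the tetrahedra come in pairs.

## 1. Statements and earlier work

Let $X$ be a closed, connected, oriented smooth 3-manifold with a smooth orientation-reversing involution $\tau$. Let $(E,\Theta)$ be a Quaternionic bundle on $X$ of rank $m=2n$ that is trivial as a complex bundle. An orthonormal frame $(\psi_k)$ has the *sewing matrix* $w_{kl}(x)=\langle\psi_k(\tau x),\Theta\psi_l(x)\rangle$. This is a map $w:X\to U(m)$ with
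$$w(\tau x)=\kappa(w(x)),\qquad \kappa(A):=-A^T .$$
Every such map is a sewing matrix. A change of frame replaces $w$ by
$$w^a=(a\circ\tau)^T\,w\,a,\qquad a:X\to U(m).$$
The Kane–Mele invariant is
$$\mathrm{KM}(E)=(-1)^{\deg w},\qquad \deg w=\frac1{24\pi^2}\int_X\operatorname{tr}(w^{-1}dw)^3 .$$
Call a frame *special* if $\det w=1$.

**Theorem A (localisation).** *If the fixed set $X^\tau$ is finite, then in any special frame*
$$\mathrm{KM}(E)=\prod_{p\in X^\tau}\operatorname{Pf}w(p).$$

**Theorem B (obstruction).** *If $E$ has a special frame, the following are equivalent.*

1. $\mathrm{KM}(E)=1$.
2. *In some special frame, $w$ is homotopic in $SU(m)$ to $\begin{pmatrix}0&g\\-(g\circ\tau)^T&0\end{pmatrix}$ for some $g:X\to SU(n)$.*
3. *In some special frame, $w$ is homotopic in $SU(m)$ to $w_0=\begin{pmatrix}0&1_n\\-1_n&0\end{pmatrix}$.*

As in [BS], these homotopies need not be equivariant.

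**Special frames.** Bunk and Szabo pass to $SU(m)$ by writing $\det w=e^{2i\theta}$ with $\theta:X\to\mathbb R$ [BS, §5.3]. Whenever this is possible, a special frame exists. Indeed, $\theta\circ\tau-\theta$ is constant and odd under $\tau$, hence zero. So $a=\operatorname{diag}(e^{-i\theta},1,\dots,1)$ gives $\det w^a=1$, and $\operatorname{Pf}w^a=\operatorname{Pf}w/\sqrt{\det w}$ at the fixed points.

Such a $\theta$ always exists on $S^3$ and on the Brillouin torus $T^3$, because $\det w$ is invariant and $\tau^*=-1$ on $H^1$. It is asserted in [BS] to exist in general. Section 5.2 shows that it need not, and that the obstruction theorem is false if the hypothesis is dropped.

### Earlier proofs

The product in Theorem A is the index of Fu, Kane and Mele [FKM].

- Wang, Qi and Zhang [WQZ] gave the shortest earlier argument I know, on $T^3$. They count preimages when $w$ is a sum of $SU(2)$ blocks. A general $w$ is handled by the remark that $\pi_3U(2n)=\pi_3U(2)$. The required *equivariant* deformation to block form is not constructed.
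- Freed and Moore [FM] proved the formula on $T^3$ using Real K-theory.
- Gawędzki [G] proved it on $T^3$ by computing the holonomy of the basic gerbe.
- Bunk and Szabo [BS] proved Theorem B using a 4-equivalence $SU(m)\to K(\mathbb Z,3)$. They proved localisation for manifolds with a flag of fundamental domains, once by an equivariant Mayer–Vietoris sequence and once by Jandl gerbes. Their local terms are not identified with the Pfaffians [BS, §7.4].
- De Nittis and Gomi [DG] proved the formula on a class of 3-manifolds with finite fixed set, building on the classification of Quaternionic bundles by the FKMM invariant. They asked for an extension to fixed sets of positive dimension.

### What is new

The main contribution is the proof of Theorem A in Section 2, which consists of one lemma and one explicit map. It needs no K-theory, equivariant cohomology, classification of bundles, reduction of rank, transversality, gerbes or fundamental domains. Theorem B then takes two paragraphs (Section 3).

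Sections 4 and 5 are not needed for these proofs. Section 4 recovers the gerbe and de Rham forms of localisation stated in [BS]. Section 5 extends Theorem A to fixed surfaces and gives the counterexample.

The lemma is a form of the classical comparison principle for equivariant maps (Eilenberg [E]; see also [tD, §8.4]), and we prove it in full. Cancellation in pairs is also the idea of [WQZ]. Pairing tetrahedra instead of preimages makes it work in every rank. The model map is the familiar nontrivial example on $S^3$.

### Standard facts used

**(F1)** For $m\ge2$, $SU(m)$ is 2-connected. The form $\frac1{24\pi^2}\operatorname{tr}(g^{-1}dg)^3$ represents an integral class $h$. Evaluating $h$ gives an isomorphism $\pi_3SU(m)\cong\mathbb Z$, with generator the subgroup $SU(2)=S^3$. In particular, $\deg f=\langle f^*h,[X]\rangle$ makes sense for continuous $f$.

**(F2)** The degree is additive under pointwise products, and transposition changes the sign of $h$. Hence $\kappa^*h=-h$. Since $\tau$ reverses orientation,
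$$\deg w^a=\deg w+2\deg a. \tag{1}$$

**(F3)** A closed manifold with a smooth involution has a triangulation in which each simplex is either fixed pointwise or mapped to a different simplex. (Take the barycentric subdivision of an equivariant triangulation [I].) Near an isolated fixed point, the involution is $y\mapsto-y$ in suitable coordinates.

## 2. Proof of the localisation theorem

**Lemma.** *Let $M$ be a closed $d$-manifold with a smooth involution $\tau$ such that $\dim M^\tau<d$. Let $Y$ be a $(d-1)$-connected space with an involution $\kappa$, and let $h\in H^d(Y;\mathbb Z/2)$ satisfy $\kappa^*h=h$. Let $f_0,f_1:M\to Y$ be equivariant maps whose restrictions to $M^\tau$ are homotopic within $Y^\kappa$. Then*
$$\langle f_0^*h,[M]\rangle=\langle f_1^*h,[M]\rangle .$$

*Proof.* Triangulate $M$ as in (F3), and put $I=[0,1]$. The two maps and the given homotopy define an equivariant map
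$$\Phi:(M\times\partial I)\cup(M^\tau\times I)\to Y.$$
We extend $\Phi$ over $s\times I$ for the non-fixed simplices $s$ of dimension $k=0,\dots,d-1$, in that order. Choose one simplex $s$ from each pair $\{s,\tau s\}$. The map is already defined on the $k$-sphere $\partial(s\times I)$, and it extends over $s\times I$ because $\pi_kY=0$. On $\tau s\times I$, set $\Phi(\tau x,t)=\kappa\Phi(x,t)$.

For each $d$-simplex $s$, the map $\Phi$ is now defined on the $d$-sphere $\partial(s\times I)$. Let $o(s)\in\mathbb Z/2$ be the value of $\Phi^*h$ on this sphere. Every $(d-1)$-simplex is a face of exactly two $d$-simplices. So, modulo 2, these spheres add up to $M\times\partial I$, and
$$\langle f_0^*h,[M]\rangle+\langle f_1^*h,[M]\rangle=\sum_s o(s).$$
The $d$-simplices come in pairs $\{s,\tau s\}$, and $o(\tau s)=o(s)$ because $\kappa^*h=h$. The sum is therefore zero. ∎

*Proof of Theorem A.* Put $j=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ and $J=j\oplus\dots\oplus j$, so that $\operatorname{Pf}J=1$.

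**Step 1: the fixed set of $\kappa$.** The set $SU(m)^\kappa$ consists of the skew-symmetric matrices in $SU(m)$, on which $\operatorname{Pf}=\pm1$. It is well known that two of them with the same Pfaffian are joined by a path in $SU(m)^\kappa$. We recall the reason.

If $A$ is skew-symmetric and unitary, then $v\mapsto v'=A^*\bar v$ is antiunitary with square $-1$. So $\mathbb C^m$ has an orthonormal basis of Kramers pairs $(v,v')$. In this basis, the form $v^TAu=\langle v',u\rangle$ has matrix $J$. Any two such matrices are therefore related by $A'=c^TAc$ with $c\in U(m)$, and $\operatorname{Pf}A'=\det c\,\operatorname{Pf}A$. If the Pfaffians agree, then $c\in SU(m)$, and we join $c$ to $1$ in $SU(m)$.

**Step 2: a model.** Let $B\subset\mathbb R^3$ be the unit ball and $\sigma$ the vector of Pauli matrices. Define $b:B\to SU(m)$ by
$$b(y)=\bigl(-j\,e^{i\pi\,y\cdot\sigma}\bigr)\oplus j\oplus\dots\oplus j .$$
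For $g\in SU(2)$ we have $g^Tjg=j$, so $\kappa(jg)=jg^{-1}$. Hence $b(-y)=\kappa b(y)$. Also
$$b|_{\partial B}=J,\qquad \operatorname{Pf}b(0)=-1 .$$
Finally, $b$ maps $B/\partial B$ homeomorphically onto the coset $J\cdot SU(2)$, so it has degree $\pm1$.

**Step 3: comparison.** Suppose that exactly $r$ fixed points have $\operatorname{Pf}w(p)=-1$. Choose small disjoint balls about them on which $\tau$ is $y\mapsto-y$. Let $w'$ equal $b$ on each ball and $J$ elsewhere. Then $w'$ is equivariant, and $\deg w'\equiv r \pmod 2$.

The maps $w$ and $w'$ have the same Pfaffian at every fixed point. By Step 1, the Lemma applies with $d=3$ and $Y=SU(m)$. It gives $\deg w\equiv\deg w'\equiv r\pmod2$. ∎

## 3. Proof of the obstruction theorem

For (3)⇒(2), take $g=1$. For (2)⇒(1), note that the block matrix equals $w_0^a$ with $a=1_n\oplus g$. Its degree is even by equation (1).

For (1)⇒(3), take a special frame and write $\deg w=2k$. Choose $a:X\to S^3=SU(2)\subset SU(m)$ of degree $-k$. Then $w^a$ has determinant 1 and, by equation (1), degree 0. We finish with Hopf's argument. The closed connected manifold $X$ has a CW structure with a single 3-cell. Since $SU(m)$ is 2-connected, $w^a$ is homotopic to a map that is constant on the 2-skeleton. That map factors through a map $X/X^{(2)}=S^3\to SU(m)$ of degree 0, which is null-homotopic by (F1). Hence $w^a\simeq w_0$. ∎

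Bunk and Szabo also restate this criterion for gerbes: $\mathcal G\cong\tau^*\mathcal H\otimes\mathcal H^*$ for some $\mathcal H$ exactly when the Dixmier–Douady number of $\mathcal G$ is even. As they observe, this holds because gerbes are classified by $H^3(X;\mathbb Z)=\mathbb Z$, on which $\tau^*-1=-2$. For the pullback of the basic gerbe along $w$, that number is $\deg w$.

## 4. The other forms of localisation

### 4.1 Gerbe holonomy

Let $\Sigma$ be a closed oriented surface with a smooth orientation-preserving involution $\tau$ that has finitely many fixed points. Let $\mathcal G$ be a Jandl gerbe on $\Sigma$.

We recall the data in terms of which the theorem of [BS, §7.3] is stated. A trivialisation of $\mathcal G$ gives a 2-form $\rho$, and by definition $\operatorname{hol}(\mathcal G)=\exp(2\pi i\int_\Sigma\rho)$. In this trivialisation, the Jandl structure is a $\tau$-equivariant line bundle $L$ with a connection whose Chern form is $\rho+\tau^*\rho$ [SSW]. The local term at a fixed point $p$, written $f_{(A,T,j)}(p)$ in [BS], is the sign $\varepsilon(p)$ by which $\tau$ acts on $L_p$.

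**Theorem C.** *We have $\operatorname{hol}(\mathcal G)=\prod_{p\in\Sigma^\tau}\varepsilon(p)\in\{\pm1\}$. This also equals $\operatorname{hol}(L,\partial F)$ for every fundamental domain $F$.*

In particular, the last two expressions are independent of all choices.

*Proof.* We have $\int_\Sigma\rho=\frac12\deg L$ and $\int_F(\rho+\tau^*\rho)=\int_\Sigma\rho$. So both holonomies equal $(-1)^{\deg L}$.

Choose $q$ sections that generate $L$, and split each into its even and odd parts. These parts define an equivariant map
$$f:\Sigma\to Y=\mathbb P(V_+\oplus V_-),\qquad V_\pm=\mathbb C^q,\qquad \kappa[u:v]=[u:-v],$$
with $f^*\mathcal O(1)\cong L$. The space $Y$ is simply connected, $Y^\kappa$ has the two components $\mathbb P(V_\pm)$, and $f(p)\in\mathbb P(V_{\varepsilon(p)})$.

Fix nonzero vectors $e_\pm\in V_\pm$. On the unit disc in $\mathbb C$, take the model
$$y\mapsto[\,y\,e_+:(1-|y|)\,e_-].$$
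It is equivariant, sends the boundary to one point of $\mathbb P(V_+)$, sends $0$ into $\mathbb P(V_-)$, and covers a projective line once. Step 3 of Section 2, with $d=2$ and $h=c_1(\mathcal O(1))$ mod 2, gives $(-1)^{\deg L}=\prod_p\varepsilon(p)$. ∎

If $\Sigma$ bounds a fundamental domain $F^3\subset X$ and $\mathcal G$ is the pullback of the basic gerbe along $w$, the holonomy is $\mathrm{KM}(E)$. This is because the curvature of $\mathcal G$ integrates to $\frac12\deg w$ over $F^3$.

### 4.2 Differential forms

A subscript $\epsilon=\pm$ denotes the $\epsilon$-eigenspace of $\tau^*$. Suppose $M=V\cup\tau V$ with $V$ open, and put $U=V\cap\tau V$. The ordinary Mayer–Vietoris sequence
$$0\to\Omega(M)\to\Omega(V)\oplus\Omega(\tau V)\to\Omega(U)\to0$$
commutes with the involutions $\tau^*$, $(\alpha,\alpha')\mapsto(\tau^*\alpha',\tau^*\alpha)$ and $-\tau^*$ on its three terms. Its $\epsilon$-eigenspace is the exact sequence
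$$0\to\Omega_\epsilon(M)\to\Omega(V)\xrightarrow{\,1-\epsilon\tau^*\,}\Omega_{-\epsilon}(U)\to0 .$$
The associated long exact sequence is the Mayer–Vietoris theorem of [BS, §6.2].

Now take a flag $X^N\supset\dots\supset X^0$ of closed oriented manifolds as in [BS, §6.3]. Here $X^{d-1}$ is the boundary of a fundamental domain $F^d\subset X^d$, and $X^0$ is the fixed set. The involution preserves each component of $X^d$ and multiplies its orientation by $(-1)^d$. Let $\Delta$ be the connecting map obtained by taking $V$ to be $F^d$ together with an invariant collar of $X^{d-1}$.

**Theorem D.** *We have $H^d_{(-1)^d}(X^d)=H^d(X^d)$ for every $d$. Every class $[\omega]\in H^N(X^N)$ equals $\Delta^N\rho^0$ for some $\rho^0:X^0\to\mathbb R$. A function $\rho^0$ has this property exactly when, for each component $Z$ of $X^N$,*
$$\int_Z\omega=\sum_{p\in Z\cap X^0}\pm\rho^0(p),$$
*where the signs are the boundary orientations.*

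*Proof.* A top-degree class is determined by its integrals over the components, which gives the first claim. The connecting map is $\Delta[\rho]=[d\beta\wedge\rho]$, where $\beta$ rises from 0 to 1 outwards across the collar. By Fubini's theorem, its integral over a component $Z$ of $X^d$ is $\int_{Z\cap X^{d-1}}\rho$. Iterating gives the criterion.

Each component of $X^d$ meets $X^{d-1}$, because $\tau$ preserves the component and exchanges the interior of $F^d$ with its exterior. So each component of $X^N$ meets $X^0$, and the criterion can be satisfied. ∎

For $N=3$ and $[\omega]=w^*h$ in any frame, special or not, we obtain the formula $\mathrm{KM}(E)=\prod_p e^{\pm\pi i\rho^0(p)}$ of [BS].

In a special frame, Theorem A shows that the Pfaffians are an admissible choice of these local terms. Choose integers $\rho^0(p)$ with $(-1)^{\rho^0(p)}=\operatorname{Pf}w(p)$. Their signed sum has the parity of $\deg w$, so changing one of them by an even integer satisfies the criterion.

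## 5. Two complements

### 5.1 Fixed surfaces

In general, the components of $X^\tau$ are points and closed surfaces. For bundles with a special frame, the following is an extension of the kind asked for in [DG].

**Theorem A′.** *With no assumption on $X^\tau$, in any special frame*
$$\mathrm{KM}(E)=\prod_{C\in\pi_0(X^\tau)}\bigl(\operatorname{Pf}w|_C\bigr)^{\chi(C)} .$$

*Proof.* By Step 1 of Section 2, each component of $SU(m)^\kappa$ is an orbit $SU(2n)/Sp(n)$. This space is 2-connected, because $SU(2n)$ is 2-connected and $Sp(n)$ is 1-connected. So the Pfaffian determines $w|_C$ up to homotopy in $SU(m)^\kappa$.

It remains to supply a model near a fixed surface $C$ with Pfaffian $-1$. A neighbourhood of $C$ is the unit interval bundle $D$ of its normal line bundle $\nu$, with $\tau$ acting as $-1$ on the fibres. Since $\dim C=2$, the bundle $\nu$ is the pullback of the tautological bundle along a smooth map $c:C\to\mathbb{RP}^2$. This gives an odd map $e:(D,\partial D)\to(B,\partial B)$, and we use the model $b\circ e$.

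The preimages of a point $y\ne0$ under $e$ correspond to those of the line $[y]$ under $c$. So the mod 2 degree of $e$ equals that of $c$. This is $\langle\alpha^2,[C]\rangle$, where $\alpha$ is the first Stiefel–Whitney class of $\nu$. Since $X$ is orientable, $\alpha$ is also the first Stiefel–Whitney class of $C$, and so $\langle\alpha^2,[C]\rangle=\chi(C)$ mod 2. Step 3 now applies unchanged. ∎

### 5.2 The hypothesis of Theorem B cannot be dropped

Give $S^1\times S^2$ the involution $(z,y)\mapsto(z,-y)$. Let $\phi:S^1\to S^1$ be smooth, of degree one, and equal to 1 on an arc. Put
$$P(y)=\tfrac12(1+y\cdot\sigma),\qquad w(z,y)=j\bigl(\phi(z)P(y)+P(-y)\bigr).$$
Every $2\times2$ matrix $u$ satisfies $\kappa(ju)=j\operatorname{adj}u$, and $\operatorname{adj}P(y)=P(-y)$. Thus $w$ is a sewing matrix. It has $\det w=\phi(z)$, and $w=j$ over the arc.

Remove two small balls that lie over the arc and are exchanged by the involution. Glue in $S^2\times[-1,1]$, equivariantly and compatibly with orientations, with the involution $(v,t)\mapsto(Rv,-t)$, where $R$ is a half-turn. The result is a closed connected oriented manifold $X$ whose involution reverses orientation and has two fixed points.

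Extend $w$ by the constant $j$. If $\deg w$ is odd, insert the model $b$ at one fixed point. Then $\mathrm{KM}=1$, and $\det w$ is unchanged.

Choose $y\in S^2$ and a path from $y$ to $-y$ that avoids the projections of the removed balls. The loops $\gamma=S^1\times\{y\}$ and $\tau\gamma$ are then homotopic in $X$. For every $a:X\to U(2)$, the function
$$\det w^a=\det w\cdot\det a\cdot\det(a\circ\tau)$$
therefore has odd winding number along $\gamma$. So no sewing matrix of this bundle is even homotopic to a map into $SU(2)$. Statement (1) of Theorem B holds, while (2) and (3) fail.

## References

[BS] S. Bunk and R. J. Szabo, *Topological insulators and the Kane–Mele invariant: obstruction and localisation theory*, arXiv:1712.02991.

[DG] G. De Nittis and K. Gomi, *Differential geometric invariants for time-reversal symmetric Bloch bundles, II: The low-dimensional "quaternionic" case*, Algebr. Geom. Topol. 23 (2023), 2925–2974.

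[tD] T. tom Dieck, *Transformation Groups and Representation Theory*, Lecture Notes in Math. 766, Springer, 1979.

[E] S. Eilenberg, *On a theorem of P. A. Smith concerning fixed points for periodic transformations*, Duke Math. J. 6 (1940), 428–437.

[FKM] L. Fu, C. L. Kane and E. J. Mele, *Topological insulators in three dimensions*, Phys. Rev. Lett. 98 (2007), 106803.

[FM] D. S. Freed and G. W. Moore, *Twisted equivariant matter*, Ann. Henri Poincaré 14 (2013), 1927–2023.

[G] K. Gawędzki, *2d Fu–Kane–Mele invariant as Wess–Zumino action of the sewing matrix*, arXiv:1606.05581.

[I] S. Illman, *Smooth equivariant triangulations of G-manifolds for G a finite group*, Math. Ann. 233 (1978), 199–220.

[SSW] U. Schreiber, C. Schweigert and K. Waldorf, *Unoriented WZW models and holonomy of bundle gerbes*, Comm. Math. Phys. 274 (2007), 31–64.

[WQZ] Z. Wang, X.-L. Qi and S.-C. Zhang, *Equivalent topological invariants of topological insulators*, New J. Phys. 12 (2010), 065007.
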